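\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\den}{den}
\newcommand{\T}{\mathsf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{Denominators of Fractional Chromatic Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to an exponential factor, the largest denominator of the
fractional chromatic number of a graph on $n$ vertices. It is
$n^{n/2}/2^{\Theta(n)}$, whereas the best previous lower bound was about
$3^{n/3}$. More strongly, every rational number $r\ge 6$ with denominator at
most $(n/32)^{n/2}/2^{o(n)}$ is the fractional chromatic number of an explicit
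graph on at most $n+r$ vertices. The proof turns an ill-conditioned linear
system into a win-lose matrix game of prescribed value, and then turns the game
into a graph with little more than one vertex per column.
\end{abstract}

\section{Introduction}

The fractional chromatic number $\chi_f(G)$ of a graph $G$ is the optimum of a
linear program, and is therefore rational. How large can its denominator be when
$G$ has $n$ vertices? Write $\den(r)$ for the denominator of a rational $r$ in
lowest terms, and $\sd(n)$ for the maximum of $\den(\chi_f(G))$ over all graphs
on $n$ vertices. The denominator measures how complicated an optimal coloring
has to be. If every vertex gets $b$ out of $a$ colors, with disjoint sets on
adjacent vertices, then $a/b=\chi_f(G)$ is possible only when $b$ is a multiple
of $\den(\chi_f(G))$. The study of the least $b$ for which equality can be
reached goes back to Chv\'atal, Garey and Johnson~\cite{CGJ} in 1978.

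Cramer's rule and Hadamard's inequality give
\[
\sd(n)\le D(n):=2^{-n}(n+1)^{(n+1)/2}\enspace,
\]
see Alon, Tuza and Voigt~\cite{ATV}. The known lower bounds are far smaller.
Fisher~\cite{Fisher} obtained roughly $1.346^n$ by iterating the Mycielski
construction, whose effect on $\chi_f$ was found by Larsen, Propp and
Ullman~\cite{LPU}. This stood for thirty years, until Bonamy, Hylasov\'a, Kaiser
and Sereni~\cite{BHKS} reached $2^{n/2}$. Very recently Xu and Zhu~\cite{XZ}
proved that $\limsup \sd(n)^{1/n}\ge 3^{1/3}$, and lowered the upper bound to
$D(n)/2^{\Theta(\log^2 n)}$. These results leave open whether $\sd(n)$ is
bounded by an exponential function of $n$.

We show that it is not, and that $\sd(n)^{1/n}$ has order $\sqrt n$. Our starting
point is the work of Hansen, Ibsen-Jensen, Podolskii and
Tsigaridas~\cite{HIPT} on small probabilities in matrix games. They take an
ill-conditioned matrix, of the kind studied by Graham and Sloane~\cite{GS},
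H{\aa}stad~\cite{Hastad}, and Alon and V\~u~\cite{AV}, and arrange its signs so
that solving the linear system amounts to playing the game optimally. The game
then inherits the huge numbers of the inverse matrix. Now $1/\chi_f(G)$ is also
the value of a win-lose game, in which one player names an independent set and
the other a vertex. This game is very special, since an entire row is allowed as
soon as all its pairs are. We prove that graphs can nevertheless simulate every
win-lose game. Applied to the matrix of~\cite{HIPT}, the simulation already
gives $\sd(n)\ge n^{\Omega(n)}$.

To get the right exponent we cannot afford even one vertex for each row of the
game. We therefore build an ill-conditioned system in about $n$ unknowns whose
equations are supported on pairwise intersections of only $O(\sqrt n)$ sets, and
we simulate it at a cost that depends on the number of these sets.

\subsection{Our Results}

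We begin with a modest improvement of the upper bound of Xu and Zhu.

\begin{proposition}\label{prop:upper}
$\sd(n)\le D(n)/2^{\Omega(\sqrt n)}$.
\end{proposition}

Using the matrix of~\cite{HIPT} as it stands, we get a first superexponential
lower bound.

\begin{theorem}\label{thm:first}
For $k$ a power of two, $\sd(4k+9)\ge k^{k/2}/2^{k(1+o(1))}$.
\end{theorem}

The main result comes within an exponential factor of the upper bound, and also
lets us prescribe the fractional chromatic number.

\begin{theorem}\label{thm:main}
There is a function $Q(n)=(n/32)^{n/2}/2^{O(n/\log n)}$ such that the following
holds for all sufficiently large $n$.
\begin{enumerate}
\item[(a)] Some $4$-colorable graph $G$ on $n$ vertices has
$\den(\chi_f(G))\ge Q(n)$.
\item[(b)] Every rational $r\ge6$ with $\den(r)\le Q(n)$ is the fractional
chromatic number of a graph on at most $n+r$ vertices.
\end{enumerate}
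The graphs can be computed in time polynomial in $n$ and in $n+r$, respectively.
\end{theorem}

\begin{corollary}\label{cor:main}
We have $\sd(n)=n^{n/2}/2^{\Theta(n)}$. Moreover:
\begin{enumerate}
\item[(i)] Let $b(G)$ be the least $b$ such that $G$ has a $b$-fold coloring with
$b\chi_f(G)$ colors. The maximum of $b(G)$ over graphs on $n$ vertices is
$n^{n/2}/2^{\Theta(n)}$.
\item[(ii)] On graphs with $n$ vertices, $\chi_f$ takes $n^n/2^{\Theta(n)}$
distinct values.
\item[(iii)] If $r\ge6$ stays bounded and $q=\den(r)\to\infty$, then the smallest
graph with $\chi_f=r$ has $(2+o(1))\log q/\log\log q$ vertices.
\end{enumerate}
\end{corollary}

Some lower limit on $r$ is necessary. A graph with $\chi_f=2+1/q$ contains an odd
cycle, and that cycle has length at least $2q+1$. We do not know the best limit.
Nor do we determine the base of the exponential factor: our bounds place
$\sd(n)^{2/n}/n$ between $1/32-o(1)$ and $1/4+o(1)$.

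\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects facts on colorings and games and proves
Proposition~\ref{prop:upper}. Section~\ref{sec:sim} shows how a graph simulates a
game, and deduces Theorem~\ref{thm:first}. Section~\ref{sec:games} constructs
games of prescribed value that are cheap to simulate. Section~\ref{sec:graphs}
combines the two to prove Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

\section{Preliminaries}\label{sec:prelim}

The all-ones vector is $\one$, and $e_i$ is the $i$th unit vector. For a vector
$x$ and a set $S$ of indices, $x(S)=\sum_{i\in S}x_i$.

\subsection{Fractional Colorings}

The following facts are standard, see~\cite{SU}. The number $\chi_f(G)$ is the
least total weight of a nonnegative weighting of the independent sets that covers
every vertex with weight at least $1$. Equivalently, it is the least measure of a
\emph{palette} in which every vertex can be given a subset of measure at least
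$1$, with disjoint subsets on adjacent vertices. If nonnegative vertex weights
have total $w$, and every independent set has weight at most $\alpha$, then
$\chi_f(G)\ge w/\alpha$.

The \emph{join} of two graphs is their disjoint union together with all edges
between them, and $\chi_f$ is additive under joins. For $a\ge2b$, the
\emph{circular clique} $K_{a/b}$ has vertex set $\mathbb{Z}_a$, and two vertices
are adjacent when their cyclic distance is at least $b$. It satisfies
$\chi_f(K_{a/b})=a/b$.

\subsection{Matrix Games}

In our games the row player maximizes. The \emph{value} of a real matrix $A$ is
thus $\min_y\max_i(Ay)_i$, where $y$ ranges over probability vectors. A
\emph{win-lose game} has entries $0$ and $1$, and we regard its rows as subsets of
the set $C$ of columns. If it has value $v$, then the minimax theorem provides a
probability vector $y$ on $C$ with $y(S)\le v$ for every row $S$, and a
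distribution $\mu$ on the rows that covers every column with probability at
least $v$.

A \emph{factorization} of a win-lose game consists of two lists
$U_1,\dots,U_{m_1}$ and $V_1,\dots,V_{m_2}$ of subsets of $C$ and a set $E$ of
pairs of indices, such that the rows are the sets
\[
U_a\cap V_b\enspace,\qquad (a,b)\in E\enspace.
\]
Repetitions are allowed. The \emph{size} of the factorization is $m_1+m_2$. A game
with $k$ rows has a factorization of size $k+1$, with $V_1=C$.

\subsection{Denominator Upper Bound}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Take a basic optimal solution $z$ of the linear program for $\chi_f(G)$, using
maximal independent sets only. Its nonzero part solves $M^\T z=\one$, where $M$ is
a nonsingular $d\times d$ incidence matrix whose rows are maximal independent sets
and whose columns are vertices. Then $|\det M|\,z$ is integral, so
\begin{equation}\label{eq:cramer}
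\den(\chi_f(G))\le b(G)\le|\det M|\enspace.
\end{equation}
The $(-1,1)$ matrix
\[
\widehat M=\begin{bmatrix}1&\one^\T\\ \one&\one\one^\T-2M\end{bmatrix}
\]
has $|\det\widehat M|=2^d|\det M|$, and Hadamard's inequality gives
$|\det M|\le D(d)$. This suffices if $d\le n-\sqrt n$, so assume $d>n-\sqrt n$.

Suppose first that the vertices indexing the columns span a matching with
$\nu\ge\sqrt n$ edges. Choose a vector uniformly among the $d$ rows of $M$ and the
zero vector, and let $\Sigma$ be its covariance matrix. Prepending a $1$ to these
$d+1$ vectors and taking a Schur complement in their second moment matrix, we find
$(\det M)^2=(d+1)^{d+1}\det\Sigma$. Every diagonal entry of $\Sigma$ is at most
$1/4$. The two ends of an edge are never both present. If they have probabilities
$p$ and $p'$, their $2\times2$ block of $\Sigma$ therefore has determinant
$pp'(1-p-p')\le1/27$. Fischer's inequality yields
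$(\det M)^2\le D(d)^2(16/27)^\nu$, as required.

Otherwise $G$ has a vertex cover $K$ of size at most $3\sqrt n$. It consists of the
vertices that are not columns and the ends of a maximal matching among the columns.
We claim that the largest singular value of $\widehat M$ satisfies
$\sigma_1^2=\Omega(n^{3/2})$. If $M$ has fewer than $d^2/4$ zeros, then
$\sigma_1\ge|\one^\T(\one\one^\T-2M)\one|/d\ge d/2$. If not, then $\Omega(n^2)$
zeros lie in columns outside $K$. For such a zero, in row $I$ and column $c$,
maximality of $I$ gives a neighbor $w\in I$ of $c$, and $w\in K$. For fixed $w$,
the rows containing $w$ and the columns adjacent to $w$ form an all-zero submatrix.
One of these $|K|$ submatrices has $\Omega(n^{3/2})$ entries. It is an all-ones
submatrix of $\widehat M$, and the claim follows.

The numbers $\lambda_i=\sigma_i^2/(d+1)$ have average $1$. Using
$\lambda\le\exp(\lambda-1)$ for all but the first, we conclude that
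\[
(\det M)^2/D(d)^2=\prod_i\lambda_i\le\lambda_1\exp(1-\lambda_1)
=2^{-\Omega(\sqrt n)}\enspace.\qedhere
\]
\end{proof}

\section{Fractional Colorings and Matrix Games}\label{sec:sim}

\subsection{The Graph of a Game}

We use two chains of triangles, similar to the clause gadgets in NP-hardness
proofs for $3$-coloring (cf.~\cite{GJS}). One chain selects a set $U_a$ and the
other a set $V_b$. An independent set can avoid making a selection by skipping a
triangle, and we compute exactly what this gains.

\begin{proposition}\label{prop:sim}
Suppose a win-lose game with column set $C$ has value $v<1$ and a factorization of
size at most $m-2$. Then there is a $4$-colorable graph $G$ on $|C|+3m$ vertices
with
\[
\chi_f(G)=3+\frac{1-v}{m(1-v)+v}\enspace.
\]
\end{proposition}

\begin{proof}
Add copies of $C$ to both lists, without using them in $E$, so that $U_1=V_1=C$
and $m_1+m_2=m$. The graph consists of the vertices in $C$, triangles
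$\{i_a,s_a,o_a\}$ for $1\le a\le m_1$, triangles $\{i'_b,s'_b,o'_b\}$ for
$1\le b\le m_2$, and the following further edges:
\begin{itemize}
\item $o_ai_{a+1}$ for $a<m_1$, $o'_bi'_{b+1}$ for $b<m_2$, and $i_1i'_1$;
\item $s_as'_b$ whenever $(a,b)\notin E$;
\item edges from every $c\in C$ to $i_1$, $i'_1$, $o_{m_1}$ and $o'_{m_2}$;
\item $cs_a$ whenever $c\in C\setminus U_a$, and $cs'_b$ whenever
$c\in C\setminus V_b$.
\end{itemize}
Coloring each $(i_a,s_a,o_a)$ by $(1,2,3)$, each $(i'_b,s'_b,o'_b)$ by $(2,1,3)$,
and $C$ by $4$ is proper. Put $\alpha=m(1-v)+v$ and $\delta=(1-v)/\alpha$, and let
$y$ and $\mu$ be optimal strategies in the game.

\emph{Lower bound.} Give weight $y_c$ to $c\in C$. Give weight $1-v$ to every
triangle vertex, and an additional $v$ to each of $i_1$ and $i'_1$. The total
weight is $1+3m(1-v)+2v=(3+\delta)\alpha$. We check that every independent set $I$
has weight at most $\alpha$.

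If $I\cap C=\emptyset$, this holds because $i_1$ and $i'_1$ are adjacent. So let
$I$ meet $C$. Then $I$ avoids $i_1,i'_1,o_{m_1},o'_{m_2}$. If $I$ misses some
triangle, its weight is at most $(m-1)(1-v)+1=\alpha$. If $I$ meets every triangle,
then it contains some $s_a$, since otherwise we would find in turn
$o_1,o_2,\dots,o_{m_1}\in I$. Likewise it contains some $s'_b$. Then $(a,b)\in E$
and $I\cap C\subseteq U_a\cap V_b$, so the weight of $I$ is at most
$m(1-v)+v=\alpha$. Hence $\chi_f(G)\ge3+\delta$.

\emph{Upper bound.} Let the palette consist of disjoint intervals $P$, $P'$ and $Z$
of measures $1$, $1$ and $1+\delta$. Since $1+\delta=m\delta+1/\alpha$, we can
partition $Z$ into sets $F_1,\dots,F_{m_1},F'_1,\dots,F'_{m_2}$ of measure $\delta$
and sets $Z_{ab}$ of measure $\mu_{ab}/\alpha$, for $(a,b)\in E$.

Let $S_a=\bigcup_bZ_{ab}$ and $S'_b=\bigcup_aZ_{ab}$, except that $S_1$ also
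contains all the sets $F'_b$, and $S'_1$ also contains all the sets $F_a$. The sets
$T_a=S_a\cup F_a$ partition $Z$. Write $T_{<a}$ and $T_{>a}$ for the unions of
those with smaller and with larger index. Both $T_{<a}$ and $S_a$ avoid $F_a$, so
they have measure at most $1$. We may thus choose
$\emptyset=P_1\subseteq P_2\subseteq\dots\subseteq P$ with $P_a$ of the same
measure as $T_{<a}$, and $R_a\subseteq P'$ of the same measure as $S_a$. Assign
\[
i_a\mapsto T_{<a}\cup(P\setminus P_a)\enspace,\quad
s_a\mapsto S_a\cup(P'\setminus R_a)\enspace,\quad
o_a\mapsto T_{>a}\cup P_a\cup R_a\enspace.
\]
These three sets are disjoint and have measure $1$; the last has the same measure
as $Z\setminus F_a$. The sets of $o_a$ and $i_{a+1}$ are also disjoint. Color the
second chain in the same way, using $S'_b$ and $F'_b$ and exchanging the roles of
$P$ and $P'$. Then $i_1$ receives $P$ and $i'_1$ receives $P'$. The sets of $s_a$
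and $s'_b$ meet only in $S_a\cap S'_b$, which is empty unless $(a,b)\in E$.

Finally, give $c\in C$ all the sets $F_a$ and $F'_b$, and those $Z_{ab}$ for which
$c\in U_a\cap V_b$. The measure is at least $m\delta+v/\alpha=1$. There is no
conflict with $i_1,i'_1,o_{m_1},o'_{m_2}$, whose sets avoid $Z$. If $c\notin U_a$,
then $a\ne1$, so $S_a=\bigcup_bZ_{ab}$ is disjoint from the set of $c$. The case
$c\notin V_b$ is symmetric. Hence $\chi_f(G)\le3+\delta$.
\end{proof}

\subsection{A First Superexponential Bound}

We use the following result.

\begin{theorem}[Hansen, Ibsen-Jensen, Podolskii and Tsigaridas~\cite{HIPT}]
\label{thm:hipt}
For every sufficiently large power of two $k$, there is a nonsingular $k\times k$
matrix $A$ with entries $\pm1$ such that $A^{-1}$ is nonnegative and has an entry
of size at least $k^{k/2}/2^{k(1+o(1))}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
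Take this matrix and let $\epsilon=1/(\one^\T A^{-1}\one)$. Both
$\epsilon A^{-1}\one$ and $\epsilon\one^\T A^{-1}$ are probability vectors, and
each gives payoff $\epsilon$ against every reply. So the win-lose game
$(A+\one\one^\T)/2$ has value $v=(1+\epsilon)/2$. Write $v=p/q$ in lowest terms.
Then $\epsilon=(2p-q)/q\ge1/q$.

Proposition~\ref{prop:sim} with $m=k+3$ gives a graph on $4k+9$ vertices with
$\chi_f=3+(q-p)/(m(q-p)+p)$. This fraction is in lowest terms, and its denominator
is at least $q\ge1/\epsilon$.
\end{proof}

\section{Explicit Games of Prescribed Value}\label{sec:games}

In the last proof only a quarter of the vertices were columns of the game. This
section constructs games whose factorizations are so small that almost all vertices
will be columns.

\begin{proposition}\label{prop:game}
Let $k=4t-1\ge7$ be a prime, and let $v\in[1/3,2/3]$ be a rational with
$\den(v)<t^{2(k-1)^2}$. Then $v$ is the value of a win-lose game that has
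$2k^2+O(\log^2k)$ columns and a factorization of size $O(k\log^2k)$.
\end{proposition}

As in~\cite{Hastad,AV,HIPT}, we use orthogonality of a Hadamard-type matrix to
force geometric growth. Here we apply a two-dimensional transform and then its
transpose. This multiplies every unknown by $t^2$, and we require the result to
equal the next unknown. Sections~\ref{sec:system} and~\ref{sec:stable} define and
analyze the system. Section~\ref{sec:value} turns it into a game with a few
fractional columns, and Section~\ref{sec:remove} removes those columns.

\subsection{The system}\label{sec:system}

Put $B=t^2$ and $\ell=(k-1)^2$. Let $N$ be the $k\times k$ matrix with $N_{ij}=1$
if $i-j$ is a nonzero square modulo $k$, and $N_{ij}=0$ otherwise. By
Paley~\cite{Paley}, all its row and column sums are $2t-1$, and
\begin{equation}\label{eq:paley}
N^\T N=tI+(t-1)\one\one^\T\enspace.
\end{equation}

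Let $C$ be the disjoint union of two $k\times k$ grids of \emph{cells}. We write a
vector $x\in\RR^C$ as a pair $(X,Y)$ of $k\times k$ matrices. The rows and columns
of a grid will be called \emph{horizontal} and \emph{vertical lines}. List the pairs
in $\{1,\dots,k-1\}^2$ lexicographically as $(i_1,j_1),\dots,(i_\ell,j_\ell)$. Let
$c_s$ be the cell $(i_s,j_s)$ of the first grid, and write $x_s=X_{i_sj_s}$.

The system depends on a rational $\theta\in[0,1)$ with $\den(\theta)<B^\ell$.
Multiplying numerator and denominator by a power of $B$, write $\theta=p/q$ with
$B^{\ell-1}\le q<B^\ell$. Expand both in base $B$:
\[
p=\sum_{s=1}^\ell p_sB^{s-1}\enspace,\qquad q=\sum_{s=1}^\ell q_sB^{s-1}\enspace.
\]
Let $H=\lceil\log_2B\rceil$. For $1\le h\le H$, let $P_h$ be the set of cells $c_s$
such that $2^{h-1}$ occurs in the binary expansion of $p_s$. Define $Q_h$ in the
same way from the digits $q_s$. Then
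\begin{equation}\label{eq:digits}
\sum_h2^hx(P_h)=2\sum_sp_sx_s\enspace,\qquad
\sum_h2^hx(Q_h)=2\sum_sq_sx_s\enspace.
\end{equation}

The unknowns are $x\in\RR^C$ and $u\in\RR^J$, where $J=\{-H,\dots,H\}$. Every
equation is given by a triple $(U,V,f)$, with $U,V\subseteq C$ and $f$ a linear
form, and reads $x(U\cap V)=f(u)$. The \emph{product equations} are
\begin{align}
(NXN^\T)_{ij}+Y_{ij}&=0 &&(1\le i,j\le k)\enspace,\label{eq:one}\\
(N^\T YN)_{i_sj_s}+x_{s+1}&=0 &&(1\le s<\ell)\enspace.\label{eq:two}
\end{align}
For~\eqref{eq:one}, the set $U$ consists of the horizontal lines $i'$ of the first
grid with $N_{ii'}=1$, together with horizontal line $i$ of the second grid.
For~\eqref{eq:two}, it consists of the horizontal lines $i'$ of the second grid with
$N_{i'i_s}=1$, together with horizontal line $i_{s+1}$ of the first grid. In both
cases $V$ is defined in the same way from vertical lines and the indices $j$, and
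$f=0$.

The pairs $(i_s,i_{s+1})$ and $(j_s,j_{s+1})$ take $O(k)$ values. Thus only $O(k)$
different sets $U$ and $V$ occur. Also, in every product equation,
\begin{equation}\label{eq:sizes}
|U\cap V|=(2t-1)^2+1\enspace,\qquad |V|=2tk\enspace.
\end{equation}

The remaining $O(k)$ equations have $V=C$, and we call them \emph{plain}. They are
\begin{gather}
x(L)=0\enspace,\label{eq:lines}\\
x(P_h)=u_h\enspace,\qquad x(Q_h)=u_{-h}\qquad(1\le h\le H)\enspace,\label{eq:bits}\\
x(\emptyset)=\sum_{h=1}^H2^hu_{-h}-u(J)\enspace.\label{eq:norm}
\end{gather}
In~\eqref{eq:lines}, $L$ ranges over the $2k$ lines of the first grid, the sets $V$
of the product equations, and $C$ itself. Finally define
\[
g(u)=\sum_{h=1}^H2^hu_h\enspace.
\]
The coefficients of $g$ and of all the forms $f$ are integers of absolute value at
most $2^H<2B\le k^2$.

\subsection{Exact and approximate solutions}\label{sec:stable}

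\begin{lemma}\label{lem:exact}
The system has a solution $(x^*,u^*)$ in which all entries of $x^*$ lie in
$[-1,1]$, $u^*$ is a probability vector, and $g(u^*)=\theta$.
\end{lemma}

\begin{proof}
Put $x^*_s=B^{s-1}/(2q)$, and
\[
X^*=\sum_sx^*_s(e_{i_s}-e_k)(e_{j_s}-e_k)^\T\enspace,\qquad
Y^*=-NX^*N^\T\enspace.
\]
Since $q\ge B^{\ell-1}$, we have $\sum_sx^*_s\le1$. The vectors $e_i-e_k$ and
$N(e_i-e_k)$ have entries in $\{-1,0,1\}$, so all entries of $X^*$ and $Y^*$ lie in
$[-1,1]$. All line sums of $X^*$ vanish, and hence so do those of $Y^*$. This
gives~\eqref{eq:lines}. Equation~\eqref{eq:one} holds by definition.
By~\eqref{eq:paley} we have $N^\T Y^*N=-BX^*$, which gives~\eqref{eq:two}.

Define $u^*_{\pm h}\ge0$ by~\eqref{eq:bits}. By~\eqref{eq:digits},
$\sum_h2^hu^*_{-h}=1$ and $g(u^*)=\theta$. In particular each of $\sum_hu^*_{-h}$
and $\sum_hu^*_h$ is at most $1/2$. We can therefore choose $u^*_0\ge0$ with
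$u^*(J)=1$, and then~\eqref{eq:norm} holds.
\end{proof}

The recurrence $x_{s+1}=Bx_s$ magnifies errors enormously, but read backwards it
damps them. Consequently $\theta$ can be recovered from an approximate solution
with only a polynomial loss.

\begin{lemma}\label{lem:stable}
If $(x,u)$ satisfies every equation up to an absolute error of at most $\epsilon$,
then $|g(u)-\theta u(J)|\le k^7\epsilon$.
\end{lemma}

\begin{proof}
Let $\Delta=NXN^\T+Y$, whose entries are at most $\epsilon$ in absolute value.
By~\eqref{eq:paley},
\[
N^\T YN+BX=N^\T\Delta N-t(t-1)(\one\one^\T X+X\one\one^\T)
-(t-1)^2\one\one^\T X\one\one^\T\enspace.
\]
By~\eqref{eq:lines}, the entries on the right have absolute value at most
$(k^2+2t^2+t^2k)\epsilon\le(k^3-1)\epsilon$. Together with~\eqref{eq:two} this gives
$|x_{s+1}-Bx_s|\le k^3\epsilon$. Therefore
\[
|x_s-B^{s-\ell}x_\ell|\le k^3\epsilon(B^{-1}+B^{-2}+\cdots)\le k^3\epsilon\enspace.
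\]
Since $\sum_s(p_s-\theta q_s)B^{s-1}=0$ and $|p_s-\theta q_s|\le B$, it follows that
\[
\Bigl|\sum_s(p_s-\theta q_s)x_s\Bigr|\le\ell Bk^3\epsilon\enspace.
\]
By~\eqref{eq:digits}, \eqref{eq:bits} and~\eqref{eq:norm}, $g(u)$ is within
$4B\epsilon$ of $2\sum_sp_sx_s$, and $u(J)$ is within $(4B+1)\epsilon$ of
$2\sum_sq_sx_s$. So $|g(u)-\theta u(J)|\le(2\ell Bk^3+8B+1)\epsilon$. This is at
most $k^7\epsilon$, because $\ell\le k^2$ and $B\le k^2/9$.
\end{proof}

\subsection{From the system to a game}\label{sec:value}

In~\cite{HIPT} the correct sign of each row and column is found by analyzing the
inverse matrix. In our setting rows are cheap, so we offer every equation with both
signs and let the row player choose. The columns are made nonnegative by a shift.

Let $v$ be as in Proposition~\ref{prop:game}, and put
\[
W=48k^2\enspace,\quad R=|C|+W=50k^2\enspace,\quad
\eta=\frac1{12k^7}\enspace,\quad\Lambda=\frac R\eta=600k^9\enspace.
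\]
Write $v=\gamma+\theta/\Lambda$, where $\gamma=\lfloor\Lambda v\rfloor/\Lambda$. Then
$\gamma\in[1/3,2/3]$, since $3$ divides $\Lambda$. Also $\theta\in[0,1)$ and
$\den(\theta)\le\den(v)<B^\ell$. We use the system for this $\theta$.

The game $A$ has column set $C\cup J$. Each equation $(U,V,f)$ contributes two rows,
labeled $(U\cap V,f)$ and $(V\setminus U,-f)$. The row labeled $(T,f)$ is the
indicator of $T$ on the columns $C$. In column $j\in J$ it has the entry
\begin{equation}\label{eq:entry}
\gamma+\frac{\gamma|C|-|T|-f(e_j)+\eta g(e_j)}{W}\enspace.
\end{equation}
The numerator has absolute value at most $4k^2=W/12$. So these entries lie in
$[1/4,3/4]$. They are integer multiples of $1/(\Lambda W)$.

\begin{lemma}\label{lem:value}
The game $A$ has value $v$.
\end{lemma}

\begin{proof}
Given a probability vector $y$ on $C\cup J$, put $u_j=y_j/W$ for $j\in J$, and
$x_c=y_c-u(J)$ for $c\in C$. Then
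\begin{equation}\label{eq:total}
x(C)+R\,u(J)=1\enspace.
\end{equation}
As $y(T)=x(T)+|T|u(J)$, the payoff of row $(T,f)$ is
$x(T)+\gamma Ru(J)-f(u)+\eta g(u)$. By~\eqref{eq:total} this equals
\begin{equation}\label{eq:payoff}
\gamma+\eta g(u)+\bigl[x(T)-f(u)-\gamma x(C)\bigr]\enspace.
\end{equation}

By Lemma~\ref{lem:exact}, setting $y_c=(1+x^*_c)/R$ and $y_j=Wu^*_j/R$ defines a
probability vector. For this vector $(x,u)=(x^*,u^*)/R$, and every bracket
in~\eqref{eq:payoff} vanishes. So every row pays $\gamma+\eta\theta/R=v$, and the
value is at most $v$.

Conversely, let $y$ be arbitrary, and let $\kappa$ be the largest bracket
in~\eqref{eq:payoff}. The equation $x(C)=0$ contributes the rows $(C,0)$ and
$(\emptyset,0)$. Hence $(1-\gamma)x(C)\le\kappa$ and $-\gamma x(C)\le\kappa$, so
$\kappa\ge0$ and $|x(C)|\le3\kappa$. Consequently $x(T)-f(u)\le3\kappa$ for every
row. For an equation $(U,V,f)$, its two rows give
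\[
x(V)-3\kappa\le x(U\cap V)-f(u)\le3\kappa\enspace.
\]
Thus the plain equations hold up to an error of $6\kappa$. They include $x(V)=0$ for
every set $V$ of a product equation, so the product equations hold up to an error of
$9\kappa$. Lemma~\ref{lem:stable} and~\eqref{eq:total} now give
\[
g(u)\ge\theta\,\frac{1-3\kappa}R-9k^7\kappa\ge\frac\theta R-12k^7\kappa\enspace.
\]
The best row therefore pays $\gamma+\eta g(u)+\kappa\ge\gamma+\eta\theta/R=v$.
\end{proof}

\subsection{Removing the fractional columns}\label{sec:remove}

We replace each column of $J$ by a small block of columns whose intended weights are
repeated powers of two. Rothvo{\ss} and Sanit\`a~\cite{RS} use such weights for a
related purpose, namely to fill a knapsack exactly.

\begin{lemma}\label{lem:block}
For every integer $\Gamma\ge2$ there are a set $K$ of size $O(\log\Gamma)$ and a
probability vector $\pi$ on $K$ with the following property. For every integer
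multiple $\phi\in[1/4,3/4]$ of $1/\Gamma$, there is a random set $L\subseteq K$ that
always has $\pi(L)=\phi$, contains each element with probability $\phi$, and takes at
most $|K|+1$ values.
\end{lemma}

\begin{proof}
Let $\lambda=\lceil\log_2\Gamma\rceil$. The sums $\sum_{i=0}^{\lambda-1}d_i2^i$ with
$d_i\in\{12,13\}$ are $2^\lambda$ consecutive integers, so we can choose the $d_i$ to
make the sum a multiple of $\Gamma$. Put $w_\lambda=0$ and $w_i=d_i+2w_{i+1}$, so
that this sum is $w_0$. For $0\le i<\lambda$, let $K$ have $d_i$ elements on level
$i$, each of weight $2^i/w_0$.

Round each $\phi w_i$ at random to its floor or ceiling $n_i$, in such a way that the
mean of $n_i$ is $\phi w_i$. Then $n_\lambda=0$ and $n_0=\phi w_0$. The integer
$n_i-2n_{i+1}$ has mean $\phi d_i$ and differs from it by less than $3$. As
$3\le\phi d_i\le d_i-3$, it lies between $0$ and $d_i$. Let $L$ contain that many
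elements of level $i$, chosen uniformly. Each element is then included with
probability $\phi$, and
\[
w_0\,\pi(L)=\sum_i2^i(n_i-2n_{i+1})=n_0=\phi w_0\enspace.
\]
By Carath\'eodory's theorem, the same inclusion probabilities can be obtained using
at most $|K|+1$ of these sets.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:game}]
On the columns $C$, every row of $A$ is an intersection $U\cap V$ or
$(C\setminus U)\cap V$. Its entries~\eqref{eq:entry} depend only on $f$ and $|T|$.
By~\eqref{eq:sizes}, the product equations give at most two different vectors of such
entries. There are only $O(k)$ plain equations. So there are lists $(U_a)$ and
$(V_b)$ of length $O(k)$, a set $E$, and numbers $\phi_{aj}$, such that the rows of
$A$ are indexed by $(a,b)\in E$, and row $(a,b)$ is the indicator of $U_a\cap V_b$ on
$C$ and has entry $\phi_{aj}$ in column $j\in J$.

Apply Lemma~\ref{lem:block} with $\Gamma=\Lambda W=k^{O(1)}$. Take a copy
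$(K_j,\pi_j)$ of $(K,\pi)$ for each $j\in J$, and let $C'$ be the disjoint union of
the $K_j$. Then $|C'|=O(\log^2k)$. For fixed $a$, let $L_j\subseteq K_j$ be the
random set for $\phi_{aj}$. Generate all the $L_j$ from one uniform variable in
$[0,1]$, each as a step function with at most $|K|+1$ steps. Their union $L$ then
takes its values in a family $\mathcal L_a$ of at most $|J|(|K|+1)=O(\log^2k)$ sets.

Let $A'$ be the win-lose game on the columns $C\cup C'$ with rows
\[
(U_a\cup L)\cap(V_b\cup C')=(U_a\cap V_b)\cup L\enspace,\qquad
(a,b)\in E\enspace,\quad L\in\mathcal L_a\enspace.
\]
This is a factorization of size $O(k\log^2k)$. The column player can imitate any
strategy in $A$ by sampling from $\pi_j$ in place of playing $j$, since
$\pi_j(L\cap K_j)=\phi_{aj}$ for all $L\in\mathcal L_a$. The row player can imitate
any strategy in $A$ by drawing $L$ at random after $(a,b)$, since each column of
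$K_j$ is then covered with probability $\phi_{aj}$. So $A'$ has the same value as
$A$, which is $v$ by Lemma~\ref{lem:value}.
\end{proof}

\section{Explicit Graphs with Almost Largest Denominator}\label{sec:graphs}

\subsection{The parameters}

Let $n$ be large, and put $b=\lceil n^{2/3}\rceil$. Let $k=4t-1$ be the largest prime
of this form with $2k^2\le n-n^{3/4}$. By the prime number theorem for arithmetic
progressions with its classical error term~\cite{Davenport}, the interval
$[z-z/\log^2z,\,z]$ contains a prime congruent to $3$ modulo $4$ for all large $z$.
Hence both $2(k-1)^2$ and $32t^2$ are $n(1-O(\log^{-2}n))$. We define
\[
Q(n)=\frac{t^{2(k-1)^2}}{2b}=(n/32)^{n/2}/2^{O(n/\log n)}\enspace.
\]

\begin{lemma}\label{lem:window}
Let $\delta\in[1/b,2/b]$ be a rational with $\den(\delta)\le bQ(n)$. Then $3+\delta$
is the fractional chromatic number of a $4$-colorable graph on at most $n-3b$
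vertices.
\end{lemma}

\begin{proof}
Write $1/\delta=m+\xi$, with $m$ an integer and $1\le\xi<2$. Then $b/2-2\le m\le b$.
Let $v=\xi/(1+\xi)\in[1/2,2/3)$. If $\delta=p/q$ in lowest terms, then
$v=(q-mp)/(q-(m-1)p)$, so $\den(v)\le q<t^{2(k-1)^2}$.

Take the game of value $v$ from Proposition~\ref{prop:game}. Its factorization has
size $O(\sqrt n\log^2n)$, which is at most $m-2$ for large $n$.
Proposition~\ref{prop:sim} gives a $4$-colorable graph with
\[
\chi_f=3+\frac1{m+v/(1-v)}=3+\frac1{m+\xi}=3+\delta\enspace.
\]
It has $2k^2+O(\log^2k)+3m\le n-3b$ vertices.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (a), let $q$ be the power of two with $Q(n)\le q<2Q(n)$, and let $p$ be an odd
integer in $[q/b,2q/b]$. Apply Lemma~\ref{lem:window} to $\delta=p/q$, and add
isolated vertices to reach $n$.

For (b), put $\rho=(\lfloor b(r-3)\rfloor-1)/b$ and $\delta=r-3-\rho$. Then
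$\delta\in[1/b,2/b)$ and $\den(\delta)\le b\den(r)\le bQ(n)$. Since $r\ge6$ we have
$\rho\ge2$, so $\rho=a/b+j$ for integers $a$ and $j$ with $2b\le a<3b$ and
$0\le j\le r$. Form the join of the graph of Lemma~\ref{lem:window}, the circular
clique $K_{a/b}$, and a complete graph on $j$ vertices. It has at most $n+r$
vertices, and its fractional chromatic number is $(3+\delta)+a/b+j=r$.

The running time is treated in Section~\ref{sec:explicit}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Both $Q(n)$ and $D(n)$ are $n^{n/2}/2^{\Theta(n)}$. So the estimate of $\sd(n)$ and
item (i) follow from Theorem~\ref{thm:main}(a), \eqref{eq:cramer} and
$|\det M|\le D(n)$.

For (ii), there are at most $nD(n)^2$ rationals in $(0,n]$ with denominator at most
$D(n)$. On the other hand, there are $\Omega(Q(n-7)^2)$ rationals in $[6,7]$ with
denominator at most $Q(n-7)$, and all of them occur by Theorem~\ref{thm:main}(b).

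For (iii), a graph on $n$ vertices with $\chi_f=r$ requires $D(n)\ge q$, while $n+r$
vertices suffice once $n$ is large and $Q(n)\ge q$. Both $\log D(n)$ and $\log Q(n)$
are $(1/2+o(1))n\log n$, and the claim follows.
\end{proof}

\subsection{Explicitness}\label{sec:explicit}

The prime $k$ is found by trial division. The system and the game $A$ have $O(n)$
rows and columns, and are obtained by arithmetic on numbers of $O(n\log n)$ bits.
The only step not given by a formula is the use of Carath\'eodory's theorem in
Lemma~\ref{lem:block}. There $|K|=O(\log n)$, so we can list all subsets $L$ with
$\pi(L)=\phi$ in polynomial time. A basic feasible solution of the linear program
that prescribes total probability $1$ and the $|K|$ inclusion probabilities is a
distribution of the required kind. From these distributions we read off the game
$A'$, then the graph of Proposition~\ref{prop:sim}, and finally the join. The whole
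construction is deterministic and takes time polynomial in $n$ for (a), and in $n+r$
for (b).

\end{document}
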